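\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
  \newtheorem{proposition}{Proposition}
  \newtheorem{corollary}{Corollary}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Concordance of flat connections over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $E$ be a smooth bundle with closed connected fiber over a closed oriented surface of
  genus at least two, and assume that its monodromy, with values in the mapping class group
  of the fiber, is not injective. We show that any two flat connections on $E$ are
  concordant, and that $E$ becomes flat once the fiber is multiplied by a circle.
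  The dimension of the fiber is arbitrary and the base is not modified.
  Under the same assumption, the problem of extending a surface group action from the
  boundary of a manifold to its interior depends only on the bundle defined by the action.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{S:intro}

Let $B$ be a closed connected oriented surface of genus at least two and put $\Gamma:=\pi_1(B)$.
Let $N$ be a closed connected manifold of positive dimension. All maps, bundles and group actions
will be of class $C^\infty$, and paths will be multiplied like maps, from right to left.
Suppose $E\to B$ is a fiber bundle whose fiber over the base point has been identified with $N$.
Its \emph{monodromy} is a homomorphism
$$
\mu\colon\Gamma\to\pi_0(\Diff(N)).
$$
A \emph{flat connection} on $E$ is a foliation complementary to the fibers. Its holonomy is an
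action $\rho\colon\Gamma\to\Diff(N)$ which lifts $\mu$. Conversely, every action defines a bundle with a
flat connection. Two flat connections on $E$, with holonomies $\rho_0$ and $\rho_1$, will be called
\emph{concordant} if there exists an action of $\Gamma$ on $N\times[0,1]$ which coincides with
$\rho_i\times\id$ in a neighborhood of $N\times\{i\}$, for $i=0,1$. This action need not
preserve the levels $N\times\{t\}$.

Our main results are the following.

\begin{theorem}\label{T:conc}
If the monodromy of $E$ is not injective, then any two flat connections on $E$ are concordant.
\end{theorem}

\begin{theorem}\label{T:circle}
If the monodromy of $E$ is not injective, then the bundle $E\times S^1\to B$, with fiber
$N\times S^1$, admits a flat connection.
\end{theorem}

We do not assume that the kernel of $\mu$ contains a simple closed curve. The hypothesis holds
if the structure group reduces to the identity component $\Diff(N)_o$. It holds for every bundle
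if $\pi_0(\Diff(N))$ contains no copy of $\Gamma$, for instance if $N$ is a sphere of dimension at most three
or the torus $T^2$. It also holds for the pull back of any bundle along a map which collapses a handle.
Hence any two flat connections on any such bundle become concordant after a single trivial handle has been
added to the base.

Theorem~\ref{T:conc} has the following consequence for actions on manifolds with boundary.

\begin{theorem}\label{T:ext}
Let $M$ be a compact manifold. Suppose $R$ is an action of $\Gamma$ on $M$ and $\rho$ is an action
of $\Gamma$ on $\partial M$, both preserving each boundary component. Assume that, on every component of $\partial M$,
the actions $R$ and $\rho$ are the holonomies of two flat connections on one bundle whose monodromy is not
injective. Then $\rho$ extends to an action on $M$.
\end{theorem}

\begin{corollary}\label{C:ext}
\begin{enumerate}[(a)]
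\item\label{C:trivial}
An action of $\Gamma$ on $N$ which defines a trivial bundle extends to every compact manifold with boundary $N$.
\item\label{C:sphere}
Every action of $\Gamma$ on the sphere $S^n$, $1\leq n\leq3$, extends to the ball $D^{n+1}$.
\end{enumerate}
\end{corollary}

The extension problem goes back to Ghys \cite{G91}, who showed that the action of the whole group
$\Diff(S^n)_o$ does not extend to the ball. There are obstructions for finitely generated groups too, see
\cite{MN20}. Mann and Tshishiku ask which actions of finitely generated groups extend
\cite[Problem~1.4]{MT19}. Corollary~\ref{C:ext} answers this for a large class of surface group actions in all dimensions.
For example, part (\ref{C:trivial}) applies to all homomorphisms $\Gamma\to\Diff(N)_o$ if $N$ is a hyperbolic
surface, since $\Diff(N)_o$ is then contractible \cite{EE69}. Part (\ref{C:sphere}) includes the
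finite covers of Fuchsian actions which appear in \cite[Problem~2.4(b)]{MT19}.

The closest earlier results known to us require a stabilization of the base. Kotschick and Morita \cite{KM05}
proved that every surface bundle over a surface becomes flat after adding sufficiently many trivial handles to $B$.
Bowden \cite{B11} extended flat circle bundles to flat surface bundles in the same way.
In both cases the failure of the surface relation is written as a product of commutators, and each commutator
needs a new handle. Our proof finds these handles in a covering of $B$. We let $\Gamma$ act on the
additional one dimensional factor so that a loop in the kernel of $\mu$ lifts to infinitely many disjoint nonseparating
curves in a leaf of the suspension. The curvature is then moved along the leaves to these curves and absorbed there.
Concentrating the failure of integrability in a few places, and removing it by means of the perfectness of diffeomorphism groups,
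is an idea of Thurston \cite{T74b}. The bound on the number of handles rests on the displacement technique of Burago, Ivanov and
Polterovich \cite{BIP08} and of Tsuboi \cite{T08}.

Our method says nothing about injective monodromy. Nor does it decide whether a surface bundle over a
surface is itself flat, a question for which we refer to \cite{BCS13,KM05}.
Note that Theorem~\ref{T:circle} fails over the torus. Indeed, let $E\to T^2$ be an oriented circle bundle with nonzero Euler number.
A flat connection on $E\times S^1$ would provide two commuting elements of $\Diff(T^2)_o$ whose lifts to $\R^2$ have a
nontrivial translation as their commutator. This is impossible, since the mean displacement with respect to a
common invariant probability measure is a homomorphism.

In Section~\ref{S:comm} we bound the number of twisted commutators which are needed on $N\times\R$, see
Proposition~\ref{P:comm}. The action on the one dimensional factor is constructed in Section~\ref{S:unfold}, see
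Proposition~\ref{P:unfold}. In Section~\ref{S:move} we describe connections combinatorially and concentrate their curvature
in a single place. In Section~\ref{S:absorb} we remove it and obtain Theorems~\ref{T:conc} and \ref{T:circle}.
Section~\ref{S:ext} contains the proofs of Theorem~\ref{T:ext} and Corollary~\ref{C:ext}.

\section{Twisted commutators}\label{S:comm}

For a one dimensional manifold $U$ we let $\mathcal D(U)$ denote the universal covering group of $\Diff_c(N\times U)_o$.
Its elements are compactly supported isotopies starting at the identity, up to compactly supported homotopy with fixed ends.
We write $\bar u$ for the end point of $u\in\mathcal D(U)$. The group $\Diff(N\times U)$ acts on $\mathcal D(U)$ by conjugation,
and $\bar u$ acts as the inner automorphism defined by $u$. We will use the semidirect product
$$
\mathcal H(U):=\mathcal D(U)\rtimes\Diff(N\times U),
$$
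considered as a discrete group, and the convention $[a,b]:=aba^{-1}b^{-1}$.

The only deep fact about diffeomorphism groups which enters Theorems~\ref{T:conc} and \ref{T:circle} is the following, see \cite{E70,T74a}.
Another proof of the first assertion can be found in \cite{HRT13}.

\begin{theorem}[Thurston, Epstein]\label{T:thurston}
The group $\mathcal D(\R)$ is perfect, and the group $\Diff_c(N\times\R)_o$ is simple.
\end{theorem}

\begin{lemma}\label{L:bounded}
Suppose $w\in\mathcal D(\R)$ and $\bar w\neq\id$. Then there exists $k$ such that every element of $\mathcal D(\R)$ is a
product of at most $k$ conjugates of $w$ and $w^{-1}$.
\end{lemma}

\begin{proof}
We follow \cite{BIP08}. By simplicity, the quotient of $\mathcal D(\R)$ by the normal closure of $w$ is a quotient of a central
subgroup. By perfectness it is trivial. Hence every $u\in\mathcal D(\R)$ is a product of conjugates of $w^{\pm1}$, and we let $\|u\|$ denote the
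least number of factors.

Let $\mathcal S\subseteq\mathcal D(\R)$ be the image of $\mathcal D((0,1))$. This group is perfect, and every finite subset of $\mathcal D(\R)$
can be conjugated into it. Fix $\phi\in\mathcal D(\R)$ so that the sets $\bar\phi^i(N\times(0,1))$, $i\geq0$, are mutually disjoint.
Then the subgroups $\phi^i\mathcal S\phi^{-i}$ commute with each other. For $u,v\in\mathcal S$ this gives $[u,v]=[[u,\phi],v]$.
Consequently, every commutator in $\mathcal D(\R)$ has norm at most $4\|\phi\|$.

If $c_1,\dotsc,c_m$ are commutators in $\mathcal S$, then
$$
c_1\cdots c_m=[\psi,\phi]\prod_{i=1}^m\phi^ic_i\phi^{-i},
\qquad\text{where}\quad
\psi:=\prod_{i=1}^m\phi^{i-1}c_i\cdots c_m\phi^{1-i}.
$$
Moreover, $\prod_i\phi^ic_i\phi^{-i}$ is a single commutator. Hence $\|u\|\leq6\|\phi\|$ for all $u\in\mathcal S$, and thus for all $u\in\mathcal D(\R)$.
\end{proof}

\begin{proposition}\label{P:comm}
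There exists a number $k$, depending only on $N$, with the following property. If $U$ is an open interval,
$b_1,\dotsc,b_k\in\Diff(N\times U)$ and $\kappa\in\mathcal D(U)$, then there exist $u_i,v_i\in\mathcal D(U)$ such that, in $\mathcal H(U)$,
$$
\kappa=[u_1,v_1b_1]\cdots[u_k,v_kb_k].
$$
\end{proposition}

\begin{proof}
We may assume $U=\R$. Fix two embeddings of the closed unit ball of dimension $\dim N+1$ into $N\times\R$, with disjoint images.
Choose a nonzero vector field which is supported in the interior of the unit ball and invariant under the orthogonal group.
Its flow up to time one defines two commuting elements $z_1,z_2\in\mathcal D(\R)$, one for each embedding.
Put $w:=z_1z_2^{-1}$, and let $k$ be as in Lemma~\ref{L:bounded}.

Let $b\in\Diff(N\times\R)$. By the disk theorem there exists $v\in\mathcal D(\R)$ such that $\bar vb$ takes the first embedding to
the second, up to a reflection of the unit ball. Hence $[z_1^{\pm1},vb]=z_1^{\pm1}z_2^{\mp1}=w^{\pm1}$.
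The set $\{[u,vb]\mid u,v\in\mathcal D(\R)\}$ is invariant under conjugation in $\mathcal D(\R)$, and it contains the neutral element.
Thus it contains all conjugates of $w^{\pm1}$, whatever $b$ is, and the statement follows from Lemma~\ref{L:bounded}.
\end{proof}

\section{Unfolding a loop in the kernel}\label{S:unfold}

From now on $Y$ denotes either the interval $(0,1)$ or the circle. Actions on $Y$ are understood to preserve the orientation.
In the case of the interval we require that they extend by the identity to smooth actions on $\R$.

Suppose $B$ is triangulated and $\Gamma$ acts on $Y$. After choosing a maximal tree, each oriented edge $e$ determines an element of $\Gamma$,
and hence a diffeomorphism $\sigma_e$ of $Y$. We let $\mathcal X\to B$ denote the covering associated with the $\Gamma$-set $Y$.
Its vertices are the pairs $(v,t)$, where $v$ is a vertex of $B$ and $t\in Y$. An edge $e$ from $v$ to $v'$ lifts to an edge $(e,t)$ from
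$(v,t)$ to $(v',\sigma_e(t))$. The components of $\mathcal X$ will be called \emph{leaves}. They are triangulated oriented surfaces, one for each orbit.

We need three facts from combinatorial group theory.
\begin{enumerate}[(i)]
\item\label{F:res}
Given finitely many nontrivial elements of $\Gamma$, there is a homomorphism from $\Gamma$ onto a free group which kills none of them \cite{B62,B67}.
\item\label{F:power}
A nontrivial commutator in a free group is not a proper power \cite{S59}. In view of (\ref{F:res}), the same holds in $\Gamma$.
\item\label{F:order}
If $C$ is a maximal cyclic subgroup of a free group $F$, then the set $F/C$ carries an $F$-invariant total order \cite{ADS18}.
\end{enumerate}

\begin{proposition}\label{P:unfold}
Let $K$ be a nontrivial normal subgroup of $\Gamma$. Then there exist a triangulation of $B$, a closed edge path $\gamma$ at a vertex $v_0$ which
represents an element of $K$ and uses no edge twice, an action of $\Gamma$ on $Y$ which factors through a free group, and an open interval
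$J'\subseteq Y$ such that the following hold true:
\begin{enumerate}[(a)]
\item\label{U:dense}
Every orbit is dense in $Y$.
\item\label{U:simple}
The lifts $Z_t$ of $\gamma$ starting at $(v_0,t)$, $t\in J'$, are mutually disjoint simple closed curves in $\mathcal X$.
\item\label{U:conn}
Every leaf remains connected if all the curves $Z_t$, $t\in J'$, are removed from it.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $K$ is not abelian, so it contains a nontrivial commutator $\gamma$. By (\ref{F:power}), the centralizer of $\gamma$ in $\Gamma$ is
$\langle\gamma\rangle$. Represent $\gamma$ by a closed geodesic for some hyperbolic metric, and triangulate $B$ so that this geodesic becomes an edge
path through vertices $v_0,v_1,\dotsc,v_m=v_0$. As $\gamma$ is not a proper power, no edge is used twice.
In this proof we take $v_0$ as the base point. Let $\gamma_i\in\Gamma$ be the element determined by the first $i$ edges and the maximal tree.

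The closed lift of $\gamma$ to the annulus with fundamental group $\langle\gamma\rangle$ is simple. Hence, if $0\leq i<j<m$ and $v_i=v_j$, then
$\gamma_j^{-1}\gamma_i\notin\langle\gamma\rangle$, that is, $[\gamma_j^{-1}\gamma_i,\gamma]\neq1$. Using (\ref{F:res}) we choose an epimorphism
$\pi\colon\Gamma\to F$ onto a free group which kills neither $\gamma$ nor any of these commutators. The element $c:=\pi(\gamma)$ is a nontrivial
commutator. Thus $F$ has rank at least two, and $C:=\langle c\rangle$ is a maximal cyclic subgroup. By construction,
\begin{equation}\label{E:distinct}
\text{the pairs $(v_i,\pi(\gamma_i)C)$, $0\leq i<m$, are mutually distinct.}
\end{equation}

Fix a basis of $F$, and let $P$ be a finite connected subgraph of the Schreier graph of $F/C$ which contains the paths traced from the vertex $C$ by the reduced words
$\pi(\gamma_i)$, $0\leq i\leq m$. Using (\ref{F:order}) we place the vertices of $P$, in increasing order, in a compact arc of $Y$.
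Let $A$ be a second compact arc, disjoint from the first. We let the basis elements act on $Y$ subject to three requirements:
\begin{itemize}
\item
If $P$ has an edge labelled $s$ from $p$ to $p'$, then $s$ coincides near $p$ with the translation taking $p$ to $p'$.
\item
On $A$, the basis elements are translations by rationally independent positive amounts, each less than a tenth of the length of $A$.
\item
The basis elements have no common fixed point in $Y$.
\end{itemize}
The first two requirements can be met because the order on $F/C$ is invariant. For the third, note that no point of $F/C$ is fixed by $F$.
We may thus assume that there is no common fixed point near the vertices of $P$, near $A$, or near the ends of $Y$. In the remaining compact set we perturb
one basis element so that it has only finitely many fixed points there, and then perturb another one so that it moves these points.
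We let $\Gamma$ act via $\pi$.

If $Y$ is the circle, lift the basis elements to $\R$ so that they remain small translations over $A$. In either case there is no global fixed point on the line, so
every orbit accumulates at both of its ends. An orbit cannot jump over the middle third of $A$, hence it meets it. The two translations by rationally independent
amounts make the orbit dense in this middle third. Consequently, the complement of any orbit closure is an invariant open set which misses the middle third of $A$.
Such a set is empty, whence (\ref{U:dense}).

Let $p_0\in Y$ be the point corresponding to the coset $C$, and let $J'$ be a small interval about $p_0$. For $t\in J'$, translation by $t-p_0$
embeds $P$ in the Schreier graph of the action on $Y$, and the images $P_t$ are mutually disjoint. Together with \eqref{E:distinct} this proves (\ref{U:simple}).

It remains to show (\ref{U:conn}). Realize $\pi$ by a map from $B$ to a wedge of circles which is transverse to the midpoints of the circles.
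Then $\mathcal X$ is the pull back of the Schreier graph of $Y$. In particular, the midpoint of any edge of this graph has as preimage a
compact oriented one dimensional submanifold of $\mathcal X$, without boundary. The loop traced by $c$ generates the fundamental group of the Schreier graph of $F/C$,
so it crosses some edge of $P$ exactly once. Let $D_t\subseteq\mathcal X$ be the preimage of the midpoint of the corresponding edge of $P_t$.
The image of $Z_s$ in the Schreier graph is homotopic to the loop traced by $c$ in $P_s$. Therefore the intersection numbers are
$$
D_t\cdot Z_t=\pm1,\qquad D_t\cdot Z_s=0\quad\text{for $s\neq t$.}
$$
Let $\Omega$ be a component of $\mathcal X\setminus\bigcup_sZ_s$, considered as a locally finite chain. Its boundary is a combination of the curves $Z_s$.
Since $D_t\cdot\partial\Omega=0$, the coefficient of each $Z_t$ vanishes. Thus the two sides of every $Z_t$ lie in the same component, and (\ref{U:conn}) follows.
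\end{proof}

For the next two sections we fix the data provided by Proposition~\ref{P:unfold} for $K=\ker\mu$. Subdividing if necessary,
we assume that the base point of $B$ is a vertex. We also fix an open interval $J$ with compact closure $\bar J\subseteq J'$.

\section{Moving the curvature}\label{S:move}

A \emph{framed cochain} consists of the following data. To each oriented edge $e$ of $B$ it assigns a diffeomorphism $g_e$ of $N\times Y$, the
reversed edge being assigned the inverse. To each triangle $\Delta$ it assigns an element $\kappa_\Delta\in\mathcal D(Y)$, the \emph{curvature}, such that
$$
\bar\kappa_\Delta=g_{\partial\Delta}.
$$
Here we write $g_p$ for the product of the $g_e$ along an edge path $p$. If the initial vertex of the loop $\partial\Delta$ is changed, then $\kappa_\Delta$
is to be conjugated by the diffeomorphism assigned to the connecting edge. If the direction is changed, then it is to be inverted.
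The cochain is called \emph{flat} if $\kappa_\Delta=1$ for all $\Delta$. In this case it defines an action of $\Gamma$ on $N\times Y$.

Given an oriented edge $e$ and $u\in\mathcal D(Y)$, let the boundary loops of the two adjacent triangles $\Delta$ and $\Delta'$ both begin with $e$.
The replacement
\begin{equation}\label{E:move}
g_e\mapsto g_e\bar u,\qquad\kappa_\Delta\mapsto\kappa_\Delta u,\qquad\kappa_{\Delta'}\mapsto\kappa_{\Delta'}u
\end{equation}
yields another framed cochain and will be called a \emph{move}. Every framed cochain defines a bundle over $B$ with fiber $N\times Y$. The $g_e$
provide the bundle over the one skeleton, and the $\kappa_\Delta$ extend it over the triangles. A move is the end result of a continuous deformation, hence it does not change
the isomorphism class of this bundle.

For an open subset $U\subseteq Y$ we let $\mathcal L(U)\subseteq\mathcal D(Y)$ denote the subgroup represented by isotopies of the form
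$(x,t)\mapsto(f^t_s(x),t)$, $s\in[0,1]$, with compact support in $N\times U$. A framed cochain will be called \emph{fibered} if
\begin{equation}\label{E:fibered}
g_e(x,t)=(f_e^t(x),\sigma_e(t))\qquad\text{and}\qquad\kappa_\Delta\in\mathcal L(Y)
\end{equation}
for all $e$ and $\Delta$, and if the isotopy classes of the $f_e^t$ define the homomorphism $\mu$. Moves with $u\in\mathcal L(Y)$ preserve this property.
Note that each $\mathcal L(U)$ is normal in $\mathcal L(Y)$, and that $g_e\mathcal L(U)g_e^{-1}=\mathcal L(\sigma_e(U))$ for a fibered cochain.

\begin{lemma}[Fragmentation]\label{L:frag}
If the open sets $U_\alpha$ cover $Y$, then the subgroups $\mathcal L(U_\alpha)$ generate $\mathcal L(Y)$.
\end{lemma}

\begin{proof}
Consider an isotopy $f^t_s$ as above. Choose nonnegative functions $\lambda_1,\dotsc,\lambda_n$ on $Y$, each with compact support in some $U_\alpha$,
whose sum is at most $1$, and equal to $1$ over the support of the isotopy. Define isotopies $F_0,\dotsc,F_n$ by
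$$
F_{j,s}(x,t):=\bigl(f^t_{s(\lambda_1+\cdots+\lambda_j)(t)}(x),t\bigr).
$$
Then $F_0$ is trivial, $F_n$ is the given isotopy, and $F_{j-1}^{-1}F_j$ is supported in $N\times\supp(\lambda_j)$.
\end{proof}

\begin{proposition}\label{P:move}
Let $\Delta_0$ be a triangle with a chosen boundary loop, and let $J_0\subseteq Y$ be a nonempty open set. Then every fibered cochain can be transformed,
by finitely many moves, into a fibered cochain such that
$$
g_\gamma|_{N\times J}=\id,\qquad\kappa_{\Delta_0}\in\mathcal L(J_0),\qquad\text{and}\qquad\kappa_\Delta=1\quad\text{for $\Delta\neq\Delta_0$.}
$$
\end{proposition}

\begin{proof}
For $t\in J'$ the curve $Z_t$ is closed, so $g_\gamma(x,t)=(h^t(x),t)$. Since $\gamma$ lies in the kernel of $\mu$, we have $h^t\in\Diff(N)_o$.
Hence there exists $u\in\mathcal L(J')$ with $\bar u=g_\gamma^{-1}$ on $N\times\bar J$. Apply the move \eqref{E:move} to the first edge of $\gamma$.
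As this edge occurs only once in $\gamma$, we now have $g_\gamma=\id$ on $N\times\bar J$.

Call an edge of $\mathcal X$ \emph{protected} if it lies on one of the curves $Z_t$, $t\in\bar J$. For each edge $e$ of $B$, the set of $t$ such that $(e,t)$
is protected is compact. The remaining moves will not change $g_e$ on $N\times\{t\}$ for these $t$. Thus they preserve the relation just obtained.

Fix a triangle $\Delta$ with initial vertex $v$, and let $t\in Y$. By Proposition~\ref{P:unfold}(\ref{U:dense}), the leaf containing the lift of $\Delta$ at $(v,t)$ also
contains a lift of $\Delta_0$ whose initial vertex has its second coordinate in $J_0$. By Proposition~\ref{P:unfold}(\ref{U:conn}), these two lifts are joined by a finite chain of
triangles in which consecutive triangles share an unprotected edge. Project this chain to $B$ and lift it at $(v,t')$. For all $t'$ in an open neighborhood $U_t$ of $t$,
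the lifted chain still crosses only unprotected edges and still ends over $J_0$.

Suppose $\kappa_\Delta=\kappa'z$ with $z\in\mathcal L(U_t)$. Let $e$ be the first edge crossed by the chain, and let the boundary loop begin with $e$.
The move \eqref{E:move} with $u=z^{-1}$ removes the factor $z$ from $\kappa_\Delta$ and multiplies the curvature of the next triangle by $z^{-1}$.
Changing boundary loops conjugates this factor by some of the $g_e$, and may invert it or move it to the other side. In view of the remarks following \eqref{E:fibered}, it
can always be written on the right, and it remains supported over the appropriate translate of $U_t$. We may therefore continue along the chain. In the end,
$z$ has been removed from $\kappa_\Delta$, the curvature of $\Delta_0$ has been multiplied by an element of $\mathcal L(J_0)$, and the
curvatures present before have at most been conjugated by elements of $\mathcal L(Y)$.

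According to Lemma~\ref{L:frag}, each $\kappa_\Delta$, including $\kappa_{\Delta_0}$, is a finite product of elements of the groups $\mathcal L(U_t)$ associated with $\Delta$.
Since these groups and $\mathcal L(J_0)$ are normal in $\mathcal L(Y)$, we can remove the factors one after the other.
\end{proof}

\section{Absorbing the curvature}\label{S:absorb}

Up to now all diffeomorphisms have mapped levels to levels. We give this up in the last step.

\begin{proposition}\label{P:flat}
Every fibered cochain can be transformed into a flat cochain by finitely many moves.
\end{proposition}

\begin{proof}
The boundaries of the fixed point sets of the elements of $\Gamma$ form a meager subset of $Y$. Choose $t_0\in Y$ outside this set. Then every element of $\Gamma$
which fixes $t_0$ is the identity near $t_0$. Let $L$ be the leaf through $y_0:=(v_0,t_0)$. Choose a triangle $\Delta_0$ with vertex $v_0$,
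let $\tilde\Delta_0\subseteq L$ denote its lift at $y_0$, and let $q$ be a point in the interior of $\tilde\Delta_0$.

Let $k$ be the number from Proposition~\ref{P:comm}. By Proposition~\ref{P:unfold}, the leaf $L$ contains $k$ disjoint simple closed curves
$Z_{t_1},\dotsc,Z_{t_k}$, $t_i\in J$, whose union does not separate $L$. Hence there exists a compact subsurface $S\subseteq L$ of genus $k$, with connected boundary
and with $q$ in its interior, such that $\pi_1(S\setminus\{q\})$ has a basis $a_1,b_1,\dotsc,a_k,b_k,\delta$ with the following properties. The loop $a_i$ is freely homotopic to
$Z_{t_i}$, the loop $\delta$ is a small circle around $q$, and $\partial S$ is represented by
\begin{equation}\label{E:boundary}
\delta\,[a_1,b_1]\cdots[a_k,b_k].
\end{equation}
We join the base point, which lies on $\delta$, to $y_0$ inside $\tilde\Delta_0$, and we direct $\partial\tilde\Delta_0$ so that it is homotopic to $\delta$.

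Let $T\subseteq L$ be the union of all triangles which meet $S$. This is a finite connected complex. For an interval $J_0$ about $t_0$ and a vertex $y$ of $T$, let $J_y$ be the
image of $J_0$ under the product of the $\sigma_e$ along an edge path in $T$ from $y_0$ to $y$. By the choice of $t_0$ we can take $J_0$ so small that:
\begin{itemize}
\item
the diffeomorphism $J_0\to J_y$ does not depend on the path;
\item
the intervals belonging to distinct vertices of $T$ over one vertex of $B$ are disjoint;
\item
the intervals belonging to the vertices $(v_0,t_i)$ are contained in $J$.
\end{itemize}

These choices do not involve the cochain. We now apply Proposition~\ref{P:move} with $\Delta_0$ and $J_0$. Identify every $N\times J_y$ with $N\times J_0$.
By restriction, the cochain assigns an element of $\Diff(N\times J_0)$ to each oriented edge of $T$, and a curvature in $\mathcal D(J_0)$ to each triangle of $T$.
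All these curvatures are trivial, except that of $\tilde\Delta_0$, which we denote by $\kappa$. We thus obtain a flat principal $\Diff(N\times J_0)$-bundle over
$T\setminus\{q\}$. Its holonomy, still denoted by $g$, satisfies $g_{a_i}=\id$ for all $i$, because $g_\gamma=\id$ on $N\times J$.

According to Proposition~\ref{P:comm} there exist $u_i,v_i\in\mathcal D(J_0)$ with
$$
[u_1,v_1g_{b_1}]\cdots[u_k,v_kg_{b_k}]=\kappa.
$$
Define a homomorphism $\pi_1(S\setminus\{q\})\to\mathcal H(J_0)$ by
$$
a_i\mapsto u_i,\qquad b_i\mapsto v_ig_{b_i},\qquad\delta\mapsto g_\delta\kappa^{-1}.
$$
It agrees with $g$ modulo the normal subgroup $\mathcal D(J_0)$. On the boundary word \eqref{E:boundary} it takes the value $g_\delta$, as does $g$.
We can therefore glue the corresponding flat bundle over $S\setminus\{q\}$ to the given one over the complement of $S$. The result is a flat principal
$\mathcal H(J_0)$-bundle over $T\setminus\{q\}$ whose quotient by $\mathcal D(J_0)$ is the given bundle. Trivialize it over the vertices, lifting the given trivializations
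and keeping them outside the interior of $S$. Then the transport along an edge $e$ of $T$ has the form $g_ez_e$ with $z_e\in\mathcal D(J_0)$, and $z_e=1$ unless $e$ meets $S$.
Moreover, the product in $\mathcal H(J_0)$ around a triangle of $T$ is trivial, except for $\tilde\Delta_0$, where it equals $g_\delta\kappa^{-1}$.

Choose an orientation for each edge $e$ of $T$, let $y$ be its initial vertex, and regard $z_e$ as an isotopy supported in $N\times J_y$. Apply the move with this isotopy to
the edge of $B$ below $e$. If $z_e\neq1$, then both triangles adjacent to $e$ belong to $T$. Different lifts in $T$ of an edge or a triangle of $B$ contribute isotopies with disjoint
supports. Hence the new curvatures may be computed separately for the triangles of $T$. If the product around such a triangle is $g_{\partial\Delta}z$ in $\mathcal H(J_0)$, with
$z\in\mathcal D(J_0)$, then its curvature gets multiplied by $z$ from the right, see \eqref{E:move}. Thus the curvature of $\tilde\Delta_0$ becomes $\kappa\kappa^{-1}=1$,
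and all other curvatures remain trivial.
\end{proof}

It remains to produce fibered cochains from connections. By a connection on $E$ we mean a distribution complementary to the fibers. Since $N$ is closed, parallel
transport is defined along every path. We identify the fibers over the vertices with $N$.

\begin{proof}[Proof of Theorem~\ref{T:circle}]
Take $Y=S^1$ and choose any connection on $E$. Let $f_e\in\Diff(N)$ be the parallel transport along $e$, and put $g_e:=f_e\times\sigma_e$.
Contracting $\partial\Delta$ inside $\Delta$ yields an isotopy from the identity to $f_{\partial\Delta}$. Let $\kappa_\Delta$ be its product with $\id_{S^1}$.
This is a fibered cochain. The action on $S^1$ factors through a free group, so it can be deformed to the trivial action. Hence the cochain defines the bundle $E\times S^1$.
By Proposition~\ref{P:flat}, the same bundle is defined by a flat cochain.
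\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conc}]
Take $Y=(0,1)$. Connections form an affine space, so there is a smooth family of connections $\nabla^t$, $t\in Y$, which equals the first flat connection for $t\leq1/3$
and the second one for $t\geq2/3$. Let $f_e^t$ be the parallel transport of $\nabla^t$ along $e$, for one orientation of each edge, and define $g_e$ by \eqref{E:fibered}.

On the level $N\times\{t\}$, the diffeomorphism $g_{\partial\Delta}$ is a product of three parallel transports, for connections $\nabla^{\tau_1},\nabla^{\tau_2},\nabla^{\tau_3}$.
Each $\tau_i$ is the image of $t$ under an orientation preserving diffeomorphism of $Y$. We define $\kappa_\Delta$ level by level. First we join the identity to the holonomy of
$\nabla^t$ around $\partial\Delta$, using a contraction of $\partial\Delta$ inside $\Delta$. Then we move the three parameters linearly from $t$ to $\tau_1,\tau_2,\tau_3$.
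If $t$ is close to an end of $Y$, then only one flat connection is involved and this isotopy is constant. Hence $\kappa_\Delta\in\mathcal L(Y)$, and we have a fibered cochain.

Apply Proposition~\ref{P:flat}. Moves have compact support, so near the two ends of $Y$ each $g_e$ is still the product of $\sigma_e$ with the parallel transport
of the respective flat connection. Extending $\sigma_e$ by the identity, we extend the $g_e$ smoothly to $N\times[-1,2]$, and $g_{\partial\Delta}=\id$ continues to hold for all $\Delta$.
The resulting action of $\Gamma$ equals $\rho_0\times\id$ on $N\times[-1,0]$ and $\rho_1\times\id$ on $N\times[1,2]$.
\end{proof}

\section{Extending actions}\label{S:ext}

In order to attach a concordance to a given action we have to flatten the latter along the boundary. This device is well known, see \cite{P15}.
We include the short computation.

\begin{lemma}\label{L:glue}
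Let $R$ be an action of $\Gamma$ on a compact manifold $M$. Then there exists an action $R'$ on $M$, with the same restriction to $\partial M$, which extends
smoothly to an exterior collar $\partial M\times[-1,0]$ as $R|_{\partial M}\times\id$.
\end{lemma}

\begin{proof}
Choose a collar $\partial M\times[0,1)\subseteq M$ and put $\psi(t):=\exp(-e^{1/t})$, $\psi(0):=0$. Let $\Psi$ be a homeomorphism of $M$ which is a diffeomorphism of the interior and
is given by $(x,t)\mapsto(x,\psi(t))$ near $\partial M$. Define $R':=\Psi^{-1}R\Psi$.
Near the boundary, a diffeomorphism of $M$ has the form $(x,t)\mapsto(f(x,t),te^{a(x,t)})$ with $f$ and $a$ smooth. Its conjugate is
$$
(x,t)\mapsto\Bigl(f(x,\psi(t)),\ \frac t{1+t\log\bigl(1-e^{-1/t}a(x,\psi(t))\bigr)}\Bigr).
$$
This map is smooth, and along $t=0$ it agrees to infinite order with $(x,t)\mapsto(f(x,0),t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ext}]
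Replace $R$ by the action $R'$ from Lemma~\ref{L:glue}. To each boundary component attach a concordance from the restriction of $R$ to that of $\rho$, as provided by
Theorem~\ref{T:conc}. We obtain a smooth action on the union of $M$ and a collar. This manifold is diffeomorphic to $M$, and the action on its boundary is $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ext}]
For (\ref{C:trivial}), trivialize the bundle compatibly with the given identification of the fiber over the base point, and apply Theorem~\ref{T:ext} to the trivial action $R$.

For (\ref{C:sphere}), recall that the inclusion $O(n+1)\subseteq\Diff(S^n)$ is a homotopy equivalence for $n\leq3$, see \cite{Sm59,H83}. In particular, the monodromy has finite image,
and every diffeomorphism of $S^n$ extends to $D^{n+1}$. In view of Theorem~\ref{T:ext}, it therefore suffices to find an action on $D^{n+1}$ whose restriction to $S^n$ defines
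a bundle isomorphic to that of the given action. The latter is the sphere bundle of a vector bundle $V$ of rank $n+1$.

Suppose first that $n=1$ and that $V$ is orientable. By the Milnor--Wood inequality \cite{W71}, its Euler number is at most $|\chi(B)|$ in absolute value.
Each such value is attained by a homomorphism $\Gamma\to\PSL_2(\R)$, see \cite{G88}, and $\PSL_2(\R)$ acts smoothly on the closed disk.

In all other cases $V$ is determined by its Stiefel--Whitney classes $w_1$ and $w_2$. Let $\xi_x$ denote the line bundle associated with $x\in H^1(B;\Z/2)$, and recall that $x^2=0$.
If $w_1\neq0$, choose $x$ with $xw_1=w_2$. Then $V$ is the sum of $\xi_x\oplus\xi_{x+w_1}$ and a trivial bundle. If $w_1=0$ and $n\geq2$, choose $x$ and $y$ with $xy=w_2$.
Then $V$ is the sum of $\xi_x\oplus\xi_y\oplus\xi_{x+y}$ and a trivial bundle. Either way, $V$ is defined by an orthogonal representation of $\Gamma$, and this
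representation acts on $D^{n+1}$.
\end{proof}

\end{document}
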